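\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A short proof of finiteness for Seifert fibered surgeries on
  Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Wu proved that, apart from two infinite families on the
  $(-2,3,2n+1)$ pretzel knots, hyperbolic Montesinos knots of length 3
  have only finitely many small Seifert fibered surgeries, and he gave
  a list containing the knots that carry them.  We give a simpler
  proof of both statements.  It starts from the same infinite families
  of candidate knots and untwists them to 2-bridge knots, torus knots
  and connected sums.  It needs neither the classification of
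  exceptional surgeries on tubed Montesinos knots nor that of toroidal
  surgeries on Montesinos knots.
\end{abstract}

\section{Introduction}

A nontrivial surgery on a hyperbolic knot in $S^3$ is called {\it
  exceptional\/} when the resulting manifold is not hyperbolic.  That
manifold is then reducible, toroidal, or {\it small Seifert fibered},
meaning that it fibers over $S^2$ with at most three singular fibers.
All surgeries in this paper are nontrivial.

For arborescent knots, work of Brittenham and Wu [BW, Wu1, Wu2, Wu3]
reduced the study of exceptional surgeries to that of small Seifert
fibered surgeries on Montesinos knots of length 3.  In [Wu4, Wu5] Wu
confined the knots with such a surgery to a few infinite families and
ten other knots.  The finiteness theorem [Wu7, Theorem 2.3] takes this
list as its starting point.  It says that only finitely many such
surgeries occur besides the $4n+6$ and $4n+7$ surgeries on the
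$(-2,3,2n+1)$ pretzel knots, and it bounds the parameters of the
pretzel knots involved by 17.

The proof in [Wu7] removes a circle $c$ around a twist region, shows
that the complement $M$ of $c$ in the surgered manifold is hyperbolic,
and applies the 8-Theorem of Lackenby and Meyerhoff [LM].  The
hyperbolicity comes from the classification of exceptional surgeries
on tubed Montesinos knots [Wu6].  The proof also uses the
classifications of toroidal and of toroidal Seifert fibered surgeries
on Montesinos knots [Wu3, IJ], and a theorem of Boyer, Gordon and
Zhang on genus one knots [BGZ].  A second route is the complete
classification by Meier [Me] and by Ichihara and Masai [IM].  It
starts from the same list, and uses branched covers, machine
calculation of link invariants, and verified hyperbolic computations.

We reprove the finiteness theorem, as Theorem 2.3 below, without
deciding when $M$ is hyperbolic.  Instead we show that a small Seifert
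fibered surgery on a highly twisted knot of the list survives
untwisting, and we read off the answer from the untwisted knot.  We
keep the list of [Wu5] and the 8-Theorem, and we use the known
surgeries on 2-bridge knots and torus knots.  The results of [Wu3],
[Wu6], [IJ] and [BGZ] are replaced by two short lemmas.  The examples
constructed in Section 3 of [Wu7] are not discussed here.

Both lemmas have antecedents.  Lemma 2.1 combines the 8-Theorem with a
standard cable space argument.  Its conclusion is one half of a
dichotomy of Wu [Wu6, Theorem 4.3], who used it as a step in his
classification, and Baker and Motegi [BM] reach a similar conclusion
for twist families containing ten Seifert fibered surgeries.  In Lemma
2.2, integrality comes from an essential lamination, as in [BW] and
[Wu7].  The bound on the slope is a special case of [BGZ, Theorem
1.5].  We get it from a cyclic cover, in the spirit of the Alexander
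polynomial obstructions of Kadokami [Ka] and Chen [Ch].  The
contribution of this paper is to show that these two lemmas, which we
prove directly, are enough.

\section{The finiteness theorem}

Write $K(x,y,z)$ for the Montesinos link with rational tangles
$x,y,z$, and $K(r)$ for the result of $r$ surgery on a knot $K$.  Put
$$
P(q_1,q_2,q_3)=K(\tfrac1{q_1},\tfrac1{q_2},\tfrac1{q_3}), \qquad
P(q_1,q_2,q_3,-1)=K(\tfrac1{q_1},\tfrac1{q_2}-1,\tfrac1{q_3}).
$$
Signs are as in [Wu7], so $P(-2,3,1)$ and $P(-2,3,3)$ are the
right-handed $(2,5)$ and $(3,4)$ torus knots.  Knots and surgeries are
{\it equivalent\/} if they agree up to mirror image.

An incompressible torus in a small Seifert fibered manifold is
horizontal, and so does not separate.  If $K$ is hyperbolic and $K(r)$
is small Seifert fibered, then $K(r)$ is irreducible and atoroidal.
Otherwise it would be $S^2\times S^1$ or a torus bundle with periodic
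monodromy, and $K$ would be trivial or a trefoil by [Ga].

Besides Thurston's hyperbolization and hyperbolic Dehn filling
theorems [Th], our main tools are the following.

\medskip
\noindent {\bf (A) The candidates} [Wu5, Theorems 7.2 and 7.3].  {\em
  A hyperbolic Montesinos knot of length 3 with an atoroidal Seifert
  fibered surgery is equivalent to one of these knots:
  \begin{itemize}
  \item $P(q_1,q_2,q_3)$, or $P(q_1,q_2,q_3,-1)$ with all $q_i>0$,
    where $|q_i|\geq2$ and $(|q_1|,|q_2|,|q_3|)$ is $(2,*,*)$,
    $(3,3,*)$ or $(3,4,5)$;
  \item $K(-1/2,\,2/5,\,1/m)$ with $m\geq3$ odd;
  \item $K(-2/3,\,1/3,\,2/5)$, or $K(-1/2,\,1/3,\,2/(2a+1))$ with
    $3\leq a\leq6$.
  \end{itemize}}

\noindent {\bf (B) The 8-Theorem} [LM, Theorem 1.2].  {\em On a
  one-cusped orientable hyperbolic 3-manifold of finite volume, any
  two non-hyperbolic filling slopes have distance $\Delta\leq8$.}

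\medskip
\noindent {\bf (C) Compressing a torus} [CGLS, Theorem 2.0.1].  {\em
  Let $M$ be a compact orientable irreducible 3-manifold bounded by a
  torus.  If an essential torus $T\subset M$ compresses in two
  fillings of distance at least 2, then $T$ and $\bdd M$ cobound a
  cable space.}

\medskip
\noindent {\bf (D) Torus knots} [Mo].  {\em Let $d=\Delta(r,pq)$.
  Then $r$ surgery on the $(p,q)$ torus knot is small Seifert fibered
  with indices $(|p|,|q|,d)$ if $d>0$, and is a connected sum of lens
  spaces if $d=0$.}

\medskip
\noindent {\bf (E) 2-bridge knots} [HT, BW].  {\em Surgeries on a
  hyperbolic 2-bridge knot are irreducible, and none is small Seifert
  fibered unless the knot is a twist knot.  The small Seifert fibered
  slopes of a hyperbolic twist knot other than the figure eight are
  exactly $1,2,3$ or exactly $-1,-2,-3$.}

\medskip

Up to mirror image, $K(x,1/q)$ is the 2-bridge link with fraction
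$q+1/x$.  The 2-bridge knot $p/a$ is a torus knot or a twist knot only
if $p$ divides one of $a\pm1$, $a\pm2$, $2a\pm1$.  So (E) gives:
\begin{itemize}
\item[$(*)$] {\em If $a\geq3$ and $|p|>2a+1$, then every surgery on
    the 2-bridge knot $p/a$ is irreducible and not small Seifert
    fibered.}
\end{itemize}

Now fix $x,y$ and put $K_k=K(x,y,1/k)$ for $k\in\Z$.  Let $c$ be the
trivial circle around the two strands of the third tangle, so that a
full twist along $c$ changes $k$ by 2.  Given a slope $r$ on a knot
$K_m$, let $M$ be the exterior of $c$ in $K_m(r)$, and let $w$ be the
linking number of $c$ with $K_m$.  For $k\equiv m \pmod 2$ put
$$
Y_k=K_k\bigl(r+w^2(k-m)/2\bigr).
$$
Twisting identifies $M$ with the exterior of $c$ in each $Y_k$.  Thus
$Y_k=M(\alpha_k)$, where $\alpha_m$ is the meridian of $c$ and
$\alpha_{k+2}=\alpha_k+\lambda$, with $\lambda$ its suitably oriented
longitude.  In particular $\Delta(\alpha_j,\alpha_k)=|j-k|/2$.

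\begin{lemma}
  Suppose $K_m$ is hyperbolic and $Y_m$ is small Seifert fibered.
  Suppose also that

  (a) $Y_j$ is non-hyperbolic for some $j$ with $|j-m|\geq18$, and

  (b) every torus in $M$ is compressible in $Y_i$, for some fixed $i$
  with $|i-m|\geq6$.

  \noindent Then there is a Seifert fibered space $X$ over a disk,
  with at most two singular fibers, such that every irreducible $Y_k$
  is a Dehn filling of $X$.  In particular, every irreducible $Y_k$ is
  small Seifert fibered.
\end{lemma}

\proof A reducing sphere of $M$ would bound a ball containing $c$ in
$Y_m$, making $Y_m$ a nontrivial connected summand of every $Y_k$.
Each irreducible $Y_k$ is then homeomorphic to $Y_m$, and we can take
$X$ to be the exterior of a suitable fiber of $Y_m$.  So assume that
$M$ is irreducible.  If it is atoroidal, put $X=M$.

Otherwise let $T$ be an essential torus in $M$.  It compresses in
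$Y_m$ and $Y_i$, so by (C) we have $M=X\cup_T C$ with $C$ a cable
space.  Let $\varphi$ be the fiber slope of $C$ on $\bdd M$.  If
$\Delta(\alpha_k,\varphi)\geq2$ then $C(\alpha_k)$ has two singular
fibers and $T$ is incompressible in $Y_k$.  Hence
$|\alpha_k\cdot\varphi|\leq1$ for $k=m,i$.  These two intersection
numbers differ by at least $3|\lambda\cdot\varphi|$, so
$\varphi=\lambda$.  Therefore $\Delta(\alpha_k,\varphi)=1$ for all
$k$, each $C(\alpha_k)$ is a solid torus, and each $Y_k$ is a filling
of $X$.  Passing from $M$ to $X$ multiplies the distances between
these fillings by the square of the cabling index [Go, Lemma 3.3].
Moreover $X$ is atoroidal.  Indeed, by (C) an essential torus in $X$
would also cobound a cable space with $\bdd M$, and $T$ would be
essential in it, whereas cable spaces are atoroidal.

In both cases $X$ is irreducible and atoroidal, and has non-hyperbolic
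fillings $Y_m$, $Y_j$ of distance at least 9.  By (B) it is not
hyperbolic, so it is Seifert fibered.  Being atoroidal with one
boundary torus, it fibers over a disk with at most two singular
fibers.  A filling of such a space is small Seifert fibered or
reducible.  \qed

\medskip

Every torus in $M$ separates, because $Y_m$ is irreducible and
atoroidal.  So the compressibility in (b) is automatic when $Y_i$ has
no separating incompressible torus.  This is the case {\em when $Y_i$
  is small Seifert fibered, and when $K_i$ is a torus knot, possibly
  trivial.}

For the knots $P(3,-3,m)$ we need some control of the slope before we
can apply Lemma 2.1.

\begin{lemma}
  Suppose $K=P(3,-3,m)$ is hyperbolic and $Y=K(r)$ is small Seifert
  fibered.  Then $r$ is a nonzero integer.  If $m$ is odd then
  $|r|\leq3$.
\end{lemma}

\proof The knot $K$ contains the sum of the tangles $1/3$ and $-1/3$.
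By [Br2, \S\S1--3], its complement therefore contains a branched
surface $B$, due to Oertel, which is essential after every surgery.
The exterior $W$ of $B$ in $S^3$ is a handlebody containing $K$.  Its
horizontal boundary has two components, and one of them, $F$, contains
the boundary $\gamma$ of a meridian disk of $W$ meeting $K$ once.

In a small Seifert fibered manifold the exterior of an essential
branched surface is an $I$-bundle [Br1].  Since the horizontal
boundary is disconnected, the surgery turns $W$ into $F\times I$.
There $\gamma$ is homotopic to a meridian of $K$, and so to the $v$-th
power of the core of the surgery, where $v\geq1$ is the denominator of
$r$.  An essential simple closed curve on an orientable surface is not
a proper power, so $v=1$.

The pretzel surface of $K$ is a once punctured torus if $m$ is odd.
If $m$ is even it is a once punctured Klein bottle, with boundary
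slope $2(3-3)=0$.  Suppose $r=0$.  Being irreducible and atoroidal,
$Y$ contains no nonseparating torus, and if it contains a Klein bottle
then it is a filling of the twisted $I$-bundle over that surface.  The
irreducible fillings of this bundle have finite fundamental group,
while $H_1(K(0))=\Z$.  Hence $r\neq0$.

Now let $m$ be odd and $u=|r|\geq2$.  Then $K$ has genus one and
Alexander polynomial $(t-2)(2t-1)$.  Let $A$ be its Alexander module,
and let $\tilde Y$ be the $u$-fold cyclic cover of $Y$.  The longitude
lifts to a null-homologous curve in the cyclic cover of the knot
exterior, so
$$
H_1(\tilde Y)=A/(t^u-1)A,
$$
which is also the first homology of the $u$-fold cyclic branched cover
of $K$.  This group is finite, since no root of the Alexander
polynomial is a root of unity.  It is generated by two elements, since
$K$ has genus one [Ro, Section 8D].

As 2 is a root of the Alexander polynomial, $A$ maps onto $\Z[1/2]$
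with $t$ acting as 2.  So $H_1(\tilde Y)$ maps onto $\Z/(2^u-1)$, on
which $t$ has order $u$.  Thus the deck group acts faithfully on
$H_1(\tilde Y)$.  A regular fiber of $Y$ is central in $\pi_1(Y)$, so
it acts trivially and must lie in $\pi_1(\tilde Y)$.  It follows that
the base orbifold of $\tilde Y$ is a $u$-fold cyclic cover of that of
$Y$.  Its underlying surface is a sphere, since $H_1(\tilde Y)$ is
finite.  Hence $\Z/u$ acts on it by rotations, freely away from two
points.

Since $H_1(\tilde Y)\neq0$, the manifold $Y$ is not a lens space, and
its base has three cone points.  One of them, of order $d\geq2$, must
lift to $u$ cone points of order $d$.  Therefore $H_1(\tilde Y)$ maps
onto
$$
(\Z/d)^u/\langle(1,\dots,1)\rangle\cong(\Z/d)^{u-1},
$$
and so $u-1\leq2$.  \qed

\begin{thm}[Wu]
  Consider the small Seifert fibered surgeries on hyperbolic
  Montesinos knots of length 3 that are not equivalent to $4n+6$ or
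  $4n+7$ surgery on some $P(-2,3,2n+1)$.  They are finite in number,
  and each is on a knot equivalent to one of the following.

  (1) $P(q_1,q_2,q_3)$ with $|q_1|\leq|q_2|\leq|q_3|\leq17$, where
  $|q_1|=2$ or $|q_1|=|q_2|=3$.

  (2) $P(3,3,2n,-1)$ with $2\leq n\leq8$.

  (3) $K(-1/2,\,2/5,\,1/(2n+1))$ with $n>0$.

  (4) $P(3,\pm4,\pm5)$, $P(3,4,5,-1)$, $K(-2/3,\,1/3,\,2/5)$, or
  $K(-1/2,\,1/3,\,2/(2a+1))$ with $3\leq a\leq6$.
\end{thm}

\proof There are finitely many knots in (1), (2) and (4), and each
hyperbolic knot has finitely many exceptional surgeries.  Note that
$P(2,q_2,q_3,-1)=P(-2,q_2,q_3)$, and that $P(3,3,m,-1)$ is a knot only
for even $m$.  So the other knots in (A) fall, up to equivalence, into
the four cases below.  In each case we assume that $K_m$ is hyperbolic
and that $Y_m=K_m(r)$ is small Seifert fibered.

\medskip

Case 1.  {\em $K_m=P(-2,q,m)$ with $q,m$ odd, $|q|\geq3$ and
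  $|m|\geq19$.}

\medskip

Here $K_1$ is the $(2,q+2)$ torus knot, so Lemma 2.1 applies with
$i=j=1$.  The knot $K_{-1}=K(-3/2,\,1/q)$ is the 2-bridge knot
$(3q-2)/3$.  By $(*)$ we must have $|3q-2|\leq7$, so $q=3$ and
$K_{-1}$ is the twist knot $5_2$.

Put $\rho=r-2(m-1)$.  Since $|w|=2$, the slopes on $K_{-1}$, $K_1$ and
$K_3$ are $\rho-4$, $\rho$ and $\rho+4$.  By Lemma 2.1 and (E) we have
$|\rho-4|\in\{1,2,3\}$, so $\rho$ is an integer at most 7.  Suppose
$\rho\leq5$.  By (D), $Y_1$ and $Y_3$ each have three singular fibers,
of indices
$$
(2,\,5,\,10-\rho) \qquad\mbox{and}\qquad (3,\,4,\,8-\rho).
$$
These unordered triples are topological invariants.  Both manifolds
are fillings of $X$, so the triples have two entries in common.  This
is impossible, as the first contains neither 3 nor 4.  Hence $\rho=6$
or 7.  Writing $m=2n+1$, we get $r=4n+6$ or $4n+7$, which are the
excluded surgeries.

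\medskip

Case 2.  {\em $K_m=P(3,3,m)$ with $|m|\geq18$, or $K_m=P(3,3,m,-1)$
  with $m\geq18$ even.}

\medskip

If $m$ is odd then $K_{-1}=P(3,3,-1)$ is a trefoil, and Lemma 2.1
applies with $i=j=-1$.  But $K_1=K(4/3,\,1/3)$ is the 2-bridge knot
$15/4$, so this contradicts $(*)$.

If $m$ is even then $K_0$ is a connected sum of two trefoils.  So
$Y_0$ is the union of two trefoil exteriors and a Seifert fibered
space over an annulus.  It is irreducible and has a separating
incompressible torus, so it is neither hyperbolic nor small Seifert
fibered.  The torus knot $P(3,3,-2)$ occurs as $K_{-2}$ in the first
family and as $K_2$ in the second.  Thus Lemma 2.1 applies with $j=0$
and $i=-2$ or $2$.  It says that $Y_0$ is small Seifert fibered, a
contradiction.

\medskip

Case 3.  {\em $K_m=P(3,-3,m)$ with $|m|\geq18$.}

\medskip

Here $w=0$, so $Y_k=K_k(r)$, and $r$ is a nonzero integer by Lemma
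2.2.

If $m$ is odd then $|r|\leq3$.  The knots $K_1$ and $K_{-1}$ are the
twist knot $6_1$, with fraction $9/2$, and its mirror image.  By (E),
$Y_1$ and $Y_{-1}$ are irreducible and exactly one of them, say
$Y_\epsilon$, is small Seifert fibered.  This contradicts Lemma 2.1
with $i=j=\epsilon$.

If $m$ is even then $K_0$ is the sum of a trefoil and its mirror
image.  The decomposing sphere passes between the first two tangles
and between the two strands of the third.  Since $r$ is an integer,
$Y_0=E_1\cup_T E_2$ is the union of the two trefoil exteriors, with a
common meridian $\mu$ and with longitudes satisfying
$\ell_1+\ell_2+r\mu=0$.  The fibers $\ell_1\pm6\mu$ and
$\ell_2\mp6\mu$ have distance $|r|\neq0$.  So $T$ gives the JSJ
decomposition of $Y_0$, and as $E_1$ and $E_2$ are atoroidal, $T$ is
the only incompressible torus up to isotopy.

Represent $\mu$ by the Wirtinger generator of the upper arc joining
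the first two tangles.  For $s=1,2$, let $a_s$ be the generator of the
other arc leaving the top of the $s$-th tangle.  The nonabelian group
$\pi_1(E_s)$ is generated by $\mu$ and $a_s$, so $a_s\notin\pi_1(T)$.
These last two arcs are the ones that $c$ encircles.  Hence $c$ is
represented by $a_1^{\pm1}a_2^{\pm1}$, a cyclically reduced word of
length two in
$$
\pi_1(Y_0)=\pi_1(E_1)*_{\pi_1(T)}\pi_1(E_2).
$$
Such a word is not conjugate into a factor, so $c$ meets every
incompressible torus of $Y_0$.  Thus Lemma 2.1 applies with $i=j=0$.
It says that the irreducible manifold $Y_0$ is small Seifert fibered,
which is impossible because $T$ separates.

\medskip

Case 4.  {\em $K_m=K(-1/2,\,2/5,\,1/m)$ with $m\geq3$ odd.}

\medskip

These are the knots in (3), so only finiteness has to be shown.  The
link $K_0\cup c$ is the Montesinos link $K(-1/2,\,2/5,\,1/2,\,-1/2)$,
and has a figure eight component.  A Montesinos link of length 4 is
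hyperbolic unless it is a torus link or all its denominators are 2
[Oe, Corollary 5], so this link is hyperbolic.  Adding a half twist to
two strands encircled by a trivial component preserves hyperbolicity
[Ad, Corollary 5.1].  Hence $K_1\cup c$ is hyperbolic.

Label the surgery $K_m(r)$ by the pair $(m,\rho)$, where $\rho$ is the
corresponding slope on $K_1$.  By the hyperbolic Dehn filling theorem
for $K_1\cup c$, there are finite sets $N$ and $R$ such that the
surgery is hyperbolic unless $m\in N$ or $\rho\in R$.  Each hyperbolic
$K_m$ with $m\in N$ contributes finitely many exceptional surgeries.

Now fix $\rho\in R$.  Suppose $(m,\rho)$ and $(m',\rho)$ are small
Seifert fibered surgeries on hyperbolic knots, with $|m-m'|\geq18$.
Then Lemma 2.1 applies with $i=j=m'$.  But $K_{-1}=K(-3/5,\,-1/2)$ is
the 2-bridge knot $-11/3$, so this contradicts $(*)$.  Each
$\rho\in R$ therefore contributes at most nine surgeries.  \qed

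\medskip

Like the proof in [Wu7], Case 4 gives no explicit bound on $n$ in (3).
By the computations in [Me] and [IM], the values that occur are
$n=1,2,3$.

\begin{thebibliography}{CGLS}

{\small

\bibitem[Ad]{Ad} C.\ Adams, {\em Thrice-punctured spheres in
    hyperbolic 3-manifolds}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 287}
  (1985), 645--656.

\bibitem[BM]{BM} K.\ Baker and K.\ Motegi, {\em Twist families of
    L-space knots, their genera, and Seifert surgeries},
  arXiv:1506.04455.

\bibitem[BGZ]{BGZ} S.\ Boyer, C.\ Gordon and X.\ Zhang, {\em Dehn
    fillings of knot manifolds containing essential once-punctured
    tori}, arXiv:1109.5151.

\bibitem[Br1]{Br1} M.\ Brittenham, {\em Essential laminations in
    Seifert-fibered spaces}, Topology {\bf 32} (1993), 61--85.

\bibitem[Br2]{Br2} ------, {\em Persistently laminar tangles}, J.\
  Knot Theory Ramifications {\bf 8} (1999), 415--428;
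  arXiv:math/9807138.

\bibitem[BW]{BW} M.\ Brittenham and Y-Q.\ Wu, {\em The classification
    of exceptional Dehn surgeries on 2-bridge knots}, Comm.\ Anal.\
  Geom.\ {\bf 9} (2001), 97--113.

\bibitem[Ch]{Ch} H.\ Chen, {\em Alexander polynomial, Dijkgraaf-Witten
    invariant, and Seifert fibred surgery}, arXiv:1711.09399.

\bibitem[CGLS]{CGLS} M.\ Culler, C.\ Gordon, J.\ Luecke and P.\
  Shalen, {\em Dehn surgery on knots}, Ann.\ of Math.\ {\bf 125}
  (1987), 237--300.

\bibitem[Ga]{Ga} D.\ Gabai, {\em Foliations and the topology of
    3-manifolds III}, J.\ Diff.\ Geom.\ {\bf 26} (1987), 479--536.

\bibitem[Go]{Go} C.\ Gordon, {\em Dehn surgery and satellite knots},
  Trans.\ Amer.\ Math.\ Soc.\ {\bf 275} (1983), 687--708.

\bibitem[HT]{HT} A.\ Hatcher and W.\ Thurston, {\em Incompressible
    surfaces in 2-bridge knot complements}, Invent.\ Math.\ {\bf 79}
  (1985), 225--246.

\bibitem[IJ]{IJ} K.\ Ichihara and I.\ Jong, {\em Toroidal Seifert
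    fibered surgeries on Montesinos knots}, Comm.\ Anal.\ Geom.\ {\bf
    18} (2010), 579--600.

\bibitem[IM]{IM} K.\ Ichihara and H.\ Masai, {\em Exceptional
    surgeries on alternating knots}, arXiv:1310.3472.

\bibitem[Ka]{Ka} T.\ Kadokami, {\em Reidemeister torsion of Seifert
    fibered homology lens spaces and Dehn surgery}, Algebr.\ Geom.\
  Topol.\ {\bf 7} (2007), 1509--1529.

\bibitem[LM]{LM} M.\ Lackenby and R.\ Meyerhoff, {\em The maximal
    number of exceptional Dehn surgeries}, Invent.\ Math.\ {\bf 191}
  (2013), 341--382.

\bibitem[Me]{Me} J.\ Meier, {\em Small Seifert fibered surgery on
    hyperbolic pretzel knots}, Algebr.\ Geom.\ Topol.\ {\bf 14}
  (2014), 439--487.

\bibitem[Mo]{Mo} L.\ Moser, {\em Elementary surgery along a torus
    knot}, Pacific J.\ Math.\ {\bf 38} (1971), 737--745.

\bibitem[Oe]{Oe} U.\ Oertel, {\em Closed incompressible surfaces in
    complements of star links}, Pacific J.\ Math.\ {\bf 111} (1984),
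  209--230.

\bibitem[Ro]{Ro} D.\ Rolfsen, {\em Knots and Links}, Publish or
  Perish, 1990.

\bibitem[Th]{Th} W.\ Thurston, {\em Three dimensional manifolds,
    Kleinian groups and hyperbolic geometry}, Bull.\ Amer.\ Math.\
  Soc.\ {\bf 6} (1982), 357--381.

\bibitem[Wu1]{Wu1} Y-Q.\ Wu, {\em Dehn surgery on arborescent knots},
  J.\ Diff.\ Geom.\ {\bf 43} (1996), 171--197.

\bibitem[Wu2]{Wu2} ------, {\em Exceptional Dehn surgery on large
    arborescent knots}, Pacific J.\ Math.\ {\bf 252} (2011), 219--243.

\bibitem[Wu3]{Wu3} ------, {\em The classification of toroidal Dehn
    surgeries on Montesinos knots}, Comm.\ Anal.\ Geom.\ {\bf 19}
  (2011), 305--345.

\bibitem[Wu4]{Wu4} ------, {\em Immersed surfaces and Seifert fibered
    surgery on Montesinos knots}, Trans.\ Amer.\ Math.\ Soc.\ {\bf
    365} (2013); arXiv:0910.4882.

\bibitem[Wu5]{Wu5} ------, {\em Persistently laminar branched
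    surfaces}, Comm.\ Anal.\ Geom.\ {\bf 20} (2012); arXiv:1008.2680.

\bibitem[Wu6]{Wu6} ------, {\em Dehn surgery on knots of wrapping
    number 2}, Algebr.\ Geom.\ Topol.\ {\bf 13} (2013);
  arXiv:1105.4287.

\bibitem[Wu7]{Wu7} ------, {\em Seifert fibered surgery on Montesinos
    knots}, arXiv:1207.0154.

}

\end{thebibliography}
\end{document}
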